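\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,enumerate}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\mb}[1]{\mathbb{#1}}
\newcommand{\tint}{{\textstyle\int}}
\newcommand{\ass}[1]{\stackrel{#1}{\longleftrightarrow}}
\newcommand{\vd}[1]{\frac{\delta #1}{\delta u}}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\res}{Res}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Gauge invariance and matrix AGD hierarchies]{Gauge invariant densities and integrability of the matrix Adler-Gelfand-Dickey hierarchies}
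\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the theorem of De Sole, Kac and Valeri that the matrix $N$-th KdV hierarchy is an integrable hierarchy for the non-local, Dirac reduced, Adler-Gelfand-Dickey bi-Poisson structure. The Hamiltonian densities are gauge invariant before integration, so their adjoint Frechet derivatives can be used as columns of a denominator of the Poisson structure. This replaces the theory of singular degree on which the original proof rests. The same argument covers the matrix KP hierarchy, which those authors left open. We include short proofs of the underlying local results.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

The coefficients of a differential or pseudodifferential operator
$$
L=\partial^N+U_{-N}\partial^{N-1}+U_{-N+1}\partial^{N-2}+\dots
$$
carry two compatible Poisson structures $K$ and $H$, which go back to \cite{GD76}, \cite{Adl79} and \cite{GD78} and are named after Adler, Gelfand and Dickey (AGD). The Lax equations $\frac{dL}{dt_k}=P_k$ are Hamiltonian for both of them, where
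\begin{equation}\label{eq:hP}
P_k=[(L^{\frac kN})_+,L]\,,\qquad\text{with densities}\qquad h_k=\frac Nk\tr\res L^{\frac kN}\,,\qquad k\geq1\,.
\end{equation}
Imposing $U_{-N}=0$ produces the classical $\mc W$-algebras, together with the $N$-th KdV and the KP hierarchies; see the book \cite{Dic03}.

When the $U_i$ are $m\times m$ matrices, this constraint makes the second structure non-local, as was found by \cite{Bil95} and \cite{OS98}. It becomes the Dirac modification $H^D=H+BC^{-1}B^*$, where $B$ and $C$ are matrix differential operators. Such an operator cannot be applied to a vector. In the theory of \cite{DSK13} the equation ``$P=H^D\xi$'' is therefore replaced by an \emph{association relation} $\xi\ass{H^D}P$: one must write $H^D=AQ^{-1}$, with $A$ and $Q$ differential, and find $y$ such that $\xi=Qy$ and $P=Ay$.

De Sole, Kac and Valeri \cite{DSKV15a} developed the AGD theory in the language of Poisson vertex algebras (PVA). Their paper culminates in the theorem that, for a matrix differential operator $L$,
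\begin{equation}\label{eq:LM}
\vd{h_k}\ass{H^D}P_k\ass{K}\vd{h_{k+N}}\,,\qquad k\geq1\,,
\end{equation}
and that the matrix $N$-th KdV hierarchy is consequently an integrable bi-Hamiltonian hierarchy.

It is easy to see that $B^*\vd{h_k}=0$, but \eqref{eq:LM} is not a formal consequence of this. For instance, if $B=\partial$ and $C=\partial^2$, then $B^*$ kills the function $1$, whereas $BC^{-1}B^*=-1$ does not. The implication is valid when the rational expression for $H^D$ is \emph{minimal}, by the theory of singular degree of \cite{CDSK15}. This yields a general criterion, \cite{DSKV14b}, whose hypothesis $\ker B\cap\ker C=0$ fails in the present case. The proof in \cite{DSKV15a}, which is the only one we know, takes seven lemmas. It computes $\ker B$ over differential field extensions, cancels a common right factor of $B$ and $C$, checks that the resulting expression is minimal, and then invokes \cite{CDSK15}. It needs matrices of finite size, and for this reason the matrix KP case is stated there only as an expectation. For related work see \cite{DSKV15b}, on non-commutative versions of these hierarchies, and the survey \cite{DSKV23}.

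The purpose of this paper is to prove the theorem with none of this machinery. The proof consists of two observations.
\begin{enumerate}[(1)]
\item The constraints generate the gauge transformations $L\mapsto gLg^{-1}$, and these fix the \emph{density} $h_k$, not only its integral. Hence $B^*\circ D_{h_k}^*=0$ as an operator, where $D_{h_k}$ is the Frechet derivative, and so $H^D\circ D_{h_k}^*=H\circ D_{h_k}^*$ is a differential operator.
\item We may therefore take $D_{h_k}^*$ as one of the columns of the denominator $Q$. The required vector $y$ is then a standard basis vector.
\end{enumerate}
These are Lemmas \ref{lem:gauge} and \ref{lem:column}. No differential equation is solved and minimality plays no role. The number of variables is irrelevant, so that the matrix KP hierarchy is covered as well. The result is Theorem \ref{thm:main}.

We use no statement of \cite{DSKV15a} in the proofs. In Section \ref{sec:AGD} we show that $(H,K)$ is a bi-Poisson structure, and in Section \ref{sec:local} we construct the unreduced hierarchy. Scalar and matrix, differential and pseudodifferential operators are treated together. In these two sections short trace computations take the place of the formal distribution calculus of \cite{DSKV15a}, but the ideas are classical. Section \ref{sec:AGD} is a condensed form of the $R$-matrix argument of \cite{STS83} (see also \cite{OR89} and, for PVAs, \cite{DSKV22}), and Section \ref{sec:local} follows \cite{GD76,Adl79}. The new argument is in Section \ref{sec:reduced}. Apart from elementary facts, we quote two general theorems, both also used in \cite{DSKV15a}: the PVA axioms can be checked on generators, and Dirac modification preserves them.

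\section{Preliminaries}\label{sec:prelim}

\subsection{Differential polynomials and Poisson structures}

Let $\mb F$ be a field of characteristic $0$, and let $\mc V=\mb F[u_\alpha^{(n)}\mid\alpha\in J,\,n\geq0]$, with $\partial u_\alpha^{(n)}=u_\alpha^{(n+1)}$. The index set $J$ may be infinite. We write $\tint f$ for the class of $f$ in $\mc V/\partial\mc V$, and $e_\alpha$ for the standard basis vectors of $\mc V^{\oplus J}$. The pairing $\tint\xi\cdot P$ between $\mc V^{\oplus J}$ and $\mc V^J$ is non-degenerate, and a differential operator over $\mc V$ is determined by its action on $\mc V$; see \cite{BDSK09}. The \emph{symbol} of an operator $\sum a_n\partial^n$ is $\sum a_n\lambda^n$.

The \emph{Frechet derivative} of $f\in\mc V$ is a row $D_f$ of differential operators, and its adjoint is a column $D_f^*$:
$$
(D_f)_\alpha=\sum_n\frac{\partial f}{\partial u_\alpha^{(n)}}\partial^n\,,\qquad
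(D_f^*)_\alpha=\sum_n(-\partial)^n\circ\frac{\partial f}{\partial u_\alpha^{(n)}}\,.
$$
Both have finitely many non-zero entries. The \emph{variational derivative} is $\vd f=D_f^*(1)$. A vector $P\in\mc V^J$ defines the derivation $X_P(f)=D_fP$ of $\mc V$. It commutes with $\partial$ and satisfies $\tint X_P(f)=\tint\vd f\cdot P$.

Let $S$ be a $J\times J$ matrix with entries in $\mc V((\partial^{-1}))$. Its $\lambda$-\emph{bracket} is given by the Master Formula, which we write as
\begin{equation}\label{eq:master}
\{f_\lambda g\}_S=\text{the symbol of }\ D_g\circ S\circ D_f^*\,.
\end{equation}
A matrix $S$ of differential operators is a (local) \emph{Poisson structure} if this bracket makes $\mc V$ a PVA, that is, if
$$
\{g_\lambda f\}=-\{f_{-\lambda-\partial}g\}\,,\qquad
\{f_\lambda\{g_\mu h\}\}-\{g_\mu\{f_\lambda h\}\}-\{\{f_\lambda g\}_{\lambda+\mu}h\}=0\,.
$$
By \cite[Theorem 1.15]{BDSK09}, it suffices that $S$ be skewadjoint and that the second (Jacobi) identity hold for triples of generators. For a Poisson structure, the Jacobi identity at $\lambda=\mu=0$ shows that the derivations $X_P,X_{P'}$, with $P=S\vd f$ and $P'=S\vd g$, commute whenever $\tint X_P(g)=0$. Non-local Poisson structures are defined by the same axioms, suitably interpreted, \cite{DSK13}. A pair is a \emph{bi-Poisson structure} if all its linear combinations are Poisson.

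We shall check the Jacobi identity on test functions, in the standard way (cf.\ \cite[Section 7.1]{Olv93}).

\begin{lemma}\label{lem:test}
Let $S$ be a skewadjoint matrix of differential operators. Adjoin to $\mc V$ three differential variables $\varphi_1,\varphi_2,\varphi_3$. Given $\alpha,\beta,\gamma\in J$, put $\xi_1=\varphi_1e_\alpha$, $\xi_2=\varphi_2e_\beta$, $\xi_3=\varphi_3e_\gamma$, and let $X_s=X_{S\xi_s}$ act as zero on the new variables. If
$$
\tint X_1(\xi_3\cdot S\xi_2)+\tint X_2(\xi_1\cdot S\xi_3)+\tint X_3(\xi_2\cdot S\xi_1)=0
$$
for all $\alpha,\beta,\gamma$, then $S$ is a Poisson structure.
\end{lemma}
\begin{proof}
Let $\lambda,\mu,\nu$ act as $\partial$ on $\varphi_1,\varphi_2,\varphi_3$ respectively. By \eqref{eq:master}, the sum equals
$$
\int\big(\{u_\alpha{}_\lambda\{u_\beta{}_\mu u_\gamma\}\}+\{u_\beta{}_\mu\{u_\gamma{}_\nu u_\alpha\}\}+\{u_\gamma{}_\nu\{u_\alpha{}_\lambda u_\beta\}\}\big)\varphi_1\varphi_2\varphi_3\,.
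$$
Integration by parts replaces $\nu$ by $-\lambda-\mu-\partial$, with $\partial$ acting on the coefficients. By skew-symmetry, the parenthesis then becomes the left side of the Jacobi identity for $u_\alpha,u_\beta,u_\gamma$. To see that it vanishes, apply $\frac{\delta}{\delta\varphi_3}$ and compare the coefficients of $\varphi_1^{(p)}\varphi_2^{(q)}$.
\end{proof}

\subsection{Matrix pseudodifferential operators}

Let $\Psi=\Mat_{m\times m}\mc V((\partial^{-1}))$. For $a\in\Psi$, we denote by $a_+$ its differential part and by $\res a$ the coefficient of $\partial^{-1}$, and we put
$$
a_-=a-a_+\,,\qquad R(a)=a_+-a_-\,,\qquad \tau(a)=\tint\tr\res a\,.
$$
Recall that $\tau(ab)=\tau(ba)$, and that a monic operator of order $N\geq1$ is invertible and has a unique monic $N$-th root, \cite{Adl79,Dic03}.

\begin{lemma}\label{lem:R}
For $a,b,c\in\Psi$ we have
\begin{enumerate}[(a)]
\item $\tau\big(R(a)b+R(b)a\big)=0$;
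\item $\tau\big(R(a)R(b)c+R(b)R(c)a+R(c)R(a)b\big)=-\tau(abc)$.
\end{enumerate}
\end{lemma}
\begin{proof}
We may assume that $a,b,c$ are eigenvectors of $R$, with eigenvalues $\epsilon_1,\epsilon_2,\epsilon_3=\pm1$. If the signs involved all agree, the products are differential or of order at most $-2$, and have no residue. Otherwise $\epsilon_1+\epsilon_2=0$ in (a), and $\epsilon_1\epsilon_2+\epsilon_2\epsilon_3+\epsilon_3\epsilon_1=-1$ in (b).
\end{proof}

\subsection{Dirac reduction}\label{sub:dirac}

Let $(H,K)$ be a local bi-Poisson structure. Fix a finite set $J_0\subset J$ such that the columns of $K$ indexed by $J_0$ vanish. Let $B$ and $C$ be the $J\times J_0$ and the $J_0\times J_0$ submatrices of $H$, and assume that $C$ is invertible over $\mc V((\partial^{-1}))$. The \emph{Dirac modification} of $H$ by the constraints $u_\alpha$, $\alpha\in J_0$, is
\begin{equation}\label{eq:HD}
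H^D=H+B\circ C^{-1}\circ B^*\,.
\end{equation}
Let $\mc W$ be the algebra of differential polynomials in the remaining variables, and let $f\mapsto\bar f$ be the homomorphism $\mc V\to\mc W$ which sets the constraints to zero. On vectors indexed by $J$ and on $J\times J$ matrices, the bar also deletes the components indexed by $J_0$.

Since $H$ and $K$ are skewadjoint, the rows and columns of $H^D$ and $K$ indexed by $J_0$ are zero. Hence \eqref{eq:master} gives
\begin{equation}\label{eq:descend}
\{\bar f_\lambda\bar g\}_{\bar S}=\overline{\{f_\lambda g\}_S}\qquad\text{for }S=H^D\text{ or }K\,.
\end{equation}

\begin{theorem}[{\cite[Theorems 2.2 and 2.3]{DSKV14a}}]\label{thm:dirac}
Under these assumptions, $(H^D,K)$ and $(\bar H^D,\bar K)$ are non-local bi-Poisson structures on $\mc V$ and $\mc W$ respectively.
\end{theorem}

This theorem serves only to justify the word ``bi-Hamiltonian'' in Theorem \ref{thm:main}. The association relations and the commutativity of the flows are proved without it.

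\subsection{Association relations and integrability}

Let $\mc K$ be the field of fractions of $\mc V$. A $J\times J$ matrix $Q$ over $\mc V[\partial]$ is \emph{non-degenerate} if it is invertible over the skew field $\mc K((\partial^{-1}))$. For infinite $J$ we require each column of $Q$ and of $Q^{-1}$ to have finitely many non-zero entries.

\begin{definition}\label{def:ass}
Let $\xi\in\mc V^{\oplus J}$ and $P\in\mc V^J$. We write $\xi\ass SP$, or $P\ass S\xi$, if there are matrices $A,Q$ over $\mc V[\partial]$, with $Q$ non-degenerate, and a vector $y\in\mc K^{\oplus J}$, such that
$$
S=A\circ Q^{-1}\,,\qquad \xi=Qy\,,\qquad P=Ay\,.
$$
\end{definition}

For finite $J$ this is the definition of \cite{DSK13}, used in \cite{DSKV15a}. If $S$ is differential, then $\xi\ass SS\xi$, with $Q$ the identity. Equations $\frac{du}{dt_k}=P_k$ with $\vd{h_k}\ass SP_k$ form an \emph{integrable hierarchy} if the derivations $X_{P_k}$ commute, they annihilate every $\tint h_l$, and both the $P_k$ and the $\tint h_k$ span infinite-dimensional spaces.

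\section{The Adler map and the AGD bi-Poisson structure}\label{sec:AGD}

\subsection{The generic operator and its Adler map}

Fix $N,m\geq1$. Let $I=\{-N,\dots,-1\}$ (the \emph{differential case}) or $I=\{i\in\mb Z\mid i\geq-N\}$ (the \emph{pseudodifferential case}). From now on $J=I\times\{1,\dots,m\}^2$, and
$$
L=\partial^N\one+\sum_{i\in I}U_i\partial^{-i-1}\in\Psi\,,\qquad U_i=(u_{i,ab})_{a,b=1}^m\,.
$$
Thus $\mc V$ is the algebra denoted by $\mc V_{N,m}$, respectively $\mc V_{N,m}^\infty$, in \cite{DSKV15a}.

We identify a vector $P\in\mc V^J$ with the operator $X_P(L)$, whose coefficients are the components of $P$. To an operator $F=\sum_i\partial^i\circ F_i\in\Psi$ we attach the vector $\xi_F\in\mc V^{\oplus J}$ with components
$$
(\xi_F)_{i,ab}=(F_i)_{ba}=(\res\partial^{-i-1}F)_{ba}\,,\qquad i\in I\,.
$$
Every element of $\mc V^{\oplus J}$ has this form, and $\tint\xi_F\cdot P=\tau(PF)$.

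The \emph{Adler map} is
\begin{equation}\label{eq:adler}
\mc A^{(L)}(F)=(LF)_+L-L(FL)_+=L(FL)_--(LF)_-L=\tfrac12\big(R(LF)L-LR(FL)\big)\,.
\end{equation}
The first two expressions show that $\mc A^{(L)}(F)$ has order less than $N$, that it is differential if $L$ is, and that it does not depend on the $F_i$ with $i\notin I$. We can therefore define $J\times J$ matrices of differential operators by
\begin{equation}\label{eq:HK}
H\xi_F=\mc A^{(L)}(F)\,,\qquad (H-cK)\xi_F=\mc A^{(L-c)}(F)\quad(c\in\mb F)\,.
\end{equation}
Indeed, the terms in $c^2$ cancel, and we find
\begin{equation}\label{eq:K}
K\xi_F=[F_+,L]+[L,F]_+\,.
\end{equation}

\subsection{The Jacobi identity}

\begin{theorem}\label{thm:AGD}
The pair $(H,K)$ is a bi-Poisson structure on $\mc V$.
\end{theorem}
\begin{proof}
By Lemma \ref{lem:R}(a), the form
$$
\omega(F,G)=\tint\xi_G\cdot H\xi_F=\tfrac12\tau\big(R(LF)LG-R(FL)GL\big)
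$$
is skew-symmetric, so $H$ is skewadjoint. Represent the test vectors of Lemma \ref{lem:test} by operators $G_1,G_2,G_3$ which do not involve the variables $u_\alpha$. Then $X_s(G_t)=0$ and
$$
2X_s(L)=R(a_s)L-LR(b_s)\,,\qquad\text{where }\ a_s=LG_s\,,\ \ b_s=G_sL\,.
$$
Write $\equiv$ for equality after antisymmetrization in the indices $1,2,3$. We have to show that $X_1\omega(G_2,G_3)\equiv0$. By Lemma \ref{lem:R}(a), the two occurrences of $L$ in each term of $\omega$ contribute equally after antisymmetrization. Hence
\begin{align*}
2X_1\omega(G_2,G_3)&\equiv2\tau\big(R(a_2)X_1(L)G_3-R(b_2)G_3X_1(L)\big)\\
&=\tau\big(R(a_2)R(a_1)a_3\big)+\tau\big(R(b_1)R(b_2)b_3\big)\\
&\qquad-\tau\big(R(a_2)LR(b_1)G_3+R(a_1)LR(b_2)G_3\big)\,.
\end{align*}
The last line is symmetric in $1,2$, so it drops out. By Lemma \ref{lem:R}(b), what remains is equivalent to $\frac13\tau(a_1a_2a_3)-\frac13\tau(b_1b_2b_3)$, and this is zero because $\tau$ is cyclic. Thus $H$ is Poisson.

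The same computation with $L-c$ in place of $L$ shows that $H-cK$ is Poisson for every $c$. The PVA axioms are polynomial in $c$, and their leading coefficients show that $K$ is Poisson too.
\end{proof}

\section{The unreduced Gelfand-Dickey hierarchies}\label{sec:local}

Let $M=L^{\frac1N}$, and define $h_k$ and $P_k$ by \eqref{eq:hP}.

\begin{theorem}\label{thm:local}
For all $k,l\geq1$ we have
\begin{enumerate}[(a)]
\item $\vd{h_k}=\xi_{M^{k-N}}$;
\item $H\vd{h_k}=P_k=K\vd{h_{k+N}}$, and $K\vd{h_k}=0$ for $k\leq N$;
\item $\tint X_{P_k}(h_l)=0$ and $[X_{P_k},X_{P_l}]=0$.
\end{enumerate}
\end{theorem}
\begin{proof}
For any $P\in\mc V^J$, the Leibniz rule and the cyclicity of $\tau$ give
$$
\tint X_P(h_k)=N\tau\big(M^{k-1}X_P(M)\big)=\tau\big(M^{k-N}X_P(M^N)\big)=\tau(M^{k-N}P)\,.
$$
This proves (a). Since the powers of $M$ commute with $L$, part (b) follows by substituting (a) in \eqref{eq:HK} and \eqref{eq:K}. For the same reason $\tint X_{P_k}(h_l)=\tau\big(M^{l-N}[(M^k)_+,L]\big)=0$. As $H$ is Poisson, the derivations commute.
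\end{proof}

\section{Integrable hierarchies for the constraint \texorpdfstring{$U_{-N}=0$}{U(-N)=0}}\label{sec:reduced}

\subsection{The reduced hierarchy}

We take the entries of $U_{-N}$ as constraints. Let $Y\in\Mat_{m\times m}\mc V$ and $F=\partial^{-N}\circ Y$. Then $(LF)_+=(FL)_+=Y$ and $F_+=0$. By \eqref{eq:K}, the columns of $K$ corresponding to the constraints vanish, and by \eqref{eq:adler},
\begin{equation}\label{eq:BC}
B(Y^t)=[Y,L]\,,\qquad C(Y^t)=[Y,U_{-N}]-NY'\,.
\end{equation}
So $C$ has order one and an invertible constant leading coefficient, and Section \ref{sub:dirac} applies. The quotient $\mc W$ is the algebra $\mc W_{N,m}$, respectively $\mc W^\infty_{N,m}$, of \cite{DSKV15a}.

In the differential case $h_k=0$ and $P_k=0$ whenever $N$ divides $k$. In that case we assume $N\geq2$, since for $N=1$ everything vanishes.

\begin{theorem}\label{thm:main}
The following holds in both the differential and the pseudodifferential case.
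\begin{enumerate}[(a)]
\item For every $k\geq1$ we have the Lenard-Magri relations
$$
\vd{h_k}\ass{H^D}P_k\ass K\vd{h_{k+N}}\ \text{ on }\mc V\,,\qquad
\vd{\bar h_k}\ass{\bar H^D}\bar P_k\ass{\bar K}\vd{\bar h_{k+N}}\ \text{ on }\mc W\,.
$$
\item The equations $\frac{du}{dt_k}=\bar P_k$, $k\geq1$, form an integrable hierarchy of bi-Hamiltonian equations on $\mc W$. Each of the families $\{\tint\bar h_k\}$ and $\{\bar P_k\}$ is linearly independent, provided that in the differential case we omit the multiples of $N$.
\end{enumerate}
\end{theorem}

Linear independence on $\mc W$ implies linear independence on $\mc V$, so the hierarchy of Theorem \ref{thm:local} is integrable as well.

\subsection{Gauge invariance and the choice of a denominator}

The proof rests on two lemmas. The first is the infinitesimal form of the familiar identity $\res(gag^{-1})=g(\res a)g^{-1}$, for a matrix function $g$.

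\begin{lemma}\label{lem:gauge}
We have $D_{h_k}\circ B=0$. Consequently $\{h_k{}_\lambda f\}_{H^D}=\{h_k{}_\lambda f\}_H$ for all $f\in\mc V$.
\end{lemma}
\begin{proof}
Let $Y\in\Mat_{m\times m}\mc V$ and $X=X_{B(Y^t)}$, so that $X(L)=[Y,L]$ by \eqref{eq:BC}. The derivation $a\mapsto X(a)-[Y,a]$ of $\Psi$ kills $L=M^N$. Hence its value $Z$ on $M$ satisfies $\sum_{s=0}^{N-1}M^sZM^{N-1-s}=0$. If $Z$ were non-zero, the leading coefficient of this sum would be $N$ times that of $Z$. So $Z=0$, and $X(M^k)=[Y,M^k]$. Since $Y$ is a matrix of functions,
$$
D_{h_k}B(Y^t)=X(h_k)=\frac Nk\tr\res[Y,M^k]=\frac Nk\tr[Y,\res M^k]=0\,.
$$
As $Y$ is arbitrary, $D_{h_k}\circ B=0$. Taking adjoints, we get $B^*\circ D_{h_k}^*=0$, and therefore $H^D\circ D_{h_k}^*=H\circ D_{h_k}^*$ by \eqref{eq:HD}.
\end{proof}

The second lemma holds over any algebra of differential polynomials. We shall apply it to both $\mc V$ and $\mc W$.

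\begin{lemma}\label{lem:column}
Let $\mc U$ be an algebra of differential polynomials in variables $u_\alpha$. Let $S=H+B\circ C^{-1}\circ B^*$, where $H,B,C$ are any matrices over $\mc U[\partial]$ such that $C$ is $d\times d$, of order one, with leading coefficient in $GL_d(\mb F)$. Let $h\in\mc U$, and suppose that every $\{h_\lambda u_\alpha\}_S$ is a polynomial in $\lambda$. Then
$$
\vd h\ass SP\,,\qquad\text{where }\ P_\alpha=\{h_\lambda u_\alpha\}_S\big|_{\lambda=0}\,.
$$
\end{lemma}
\begin{proof}
We first find a denominator for each column of $S$, by the usual Ore argument. Let $v\in\mc U[\partial]^d$ be the $\alpha$-th column of $B^*$. Division with remainder gives
$$
v\circ\partial^s=C\circ q_s+r_s\,,\qquad q_s\in\mc U[\partial]^d\,,\quad r_s\in\mc U^d\,,\quad s=0,\dots,d\,.
$$
The $d+1$ vectors $r_s$ satisfy a non-trivial relation $\sum_sr_sf_s=0$ with $f_s\in\mc U$. Then $b_\alpha=\sum_s\partial^s\circ f_s$ is non-zero, and $C^{-1}\circ v\circ b_\alpha=\sum_sq_s\circ f_s$. Hence the column $S\circ(e_\alpha b_\alpha)$ is differential.

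By \eqref{eq:master}, the hypothesis says that the column $S\circ D_h^*$ is differential too, and that it maps $1$ to $P$. If $D_h^*=0$, take $Q=\operatorname{diag}(b_\alpha)$, $A=S\circ Q$ and $y=0$. Otherwise choose $\beta$ with $(D_h^*)_\beta\neq0$, and let
$$
Q=\operatorname{diag}(b_\alpha)\ \text{ with its $\beta$-th column replaced by }D_h^*\,.
$$
The diagonal entries of $Q$ are non-zero, and its other non-zero entries are finitely many and lie in a single column. So $Q$ is non-degenerate. Every column of $A=S\circ Q$ is differential, and for $y=e_\beta$ we get
\[
Qy=D_h^*(1)=\vd h\,,\qquad Ay=(S\circ D_h^*)(1)=P\,.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(a) By Lemma \ref{lem:gauge} and Theorem \ref{thm:local}(b), both $\{h_k{}_\lambda u_\alpha\}_{H^D}$ and $\{h_{k+N}{}_\lambda u_\alpha\}_K$ are polynomials in $\lambda$ with constant term $(P_k)_\alpha$. By \eqref{eq:descend}, the same is true on $\mc W$, with bars. This gives the relations for the differential operators $K$ and $\bar K$. Lemma \ref{lem:column} gives those for $H^D$ and $\bar H^D$, both of which have the required form by \eqref{eq:HD} and \eqref{eq:BC}.

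(b) The equations are bi-Hamiltonian by (a) and Theorems \ref{thm:dirac} and \ref{thm:AGD}. Since $P_k$ lies in the image of $K$, the derivation $X_{P_k}$ kills the constraints, and it induces $X_{\bar P_k}$ on $\mc W$. By Theorem \ref{thm:local}(c), these derivations commute and annihilate every $\tint\bar h_l$.

It remains to prove linear independence. Give $\partial$ weight $1$ and $u_{i,ab}$ weight $N+i+1$. Then $\bar h_k$ is homogeneous of weight $k+1$, so for the functionals it is enough to show that $\tint\bar h_k\neq0$. In the pseudodifferential case this is clear, since $\frac{\delta\bar h_k}{\delta u_{k-N,11}}=1$ by Theorem \ref{thm:local}(a). In the differential case, specialize $L$ to the constant coefficient operator $p(\partial)\one$, where $p(z)=(z-1)^{N-1}(z+N-1)$. As $p$ has no term in $z^{N-1}$, this defines a homomorphism $\mc W\to\mb F$ which kills $\partial\mc W$. It maps $\frac k{mN}\bar h_k$ to
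$$
\res_zp(z)^{\frac kN}=\res_zp(z+1)^{\frac kN}=\res_zz^k\Big(1+\frac Nz\Big)^{\frac kN}=\binom{k/N}{k+1}N^{k+1}\,,
$$
which is non-zero when $N$ does not divide $k$.

Finally, $P_k=[L,(M^k)_-]$. When $U_{-N}=0$, the coefficient of $\partial^{N-2}$ in this commutator is $N(\res M^k)'$, and its trace is $k\,\partial\bar h_k$. For the values of $k$ in question these elements are non-zero and have distinct weights. Hence the $\bar P_k$ are linearly independent.
\end{proof}

\begin{remark}
The denominator constructed above depends on $k$, as Definition \ref{def:ass} allows. Nothing is lost by this. In the differential case, every fractional decomposition is obtained from a minimal one over $\mc K[\partial]$ by multiplying numerator and denominator on the right by a matrix differential operator, \cite{CDSK14}. So the minimal decomposition serves for all $k$.

In the pseudodifferential case our construction gives a common denominator directly. Order $J$ by increasing $i$, putting $(i,1,1)$ last among the indices with a given $i$. For reasons of weight, $h_k$ involves only the $U_i$ with $i\leq k-N$. So the last non-zero entry of $D_{h_k}^*$ has index $\beta_k=(k-N,1,1)$. Replace the $\beta_k$-th column of $\operatorname{diag}(b_\alpha)$ by $D_{h_k}^*$, for all $k$ at once. The resulting matrix $Q$ is upper triangular with non-zero diagonal entries, hence non-degenerate, and $y=e_{\beta_k}$ gives the $k$-th relation. The same works on $\mc W$. For $N=1$ this is the matrix KP hierarchy.
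\end{remark}

\begin{example}[$\mc W_{2,m}$: the matrix KdV equation]
Let $L=\partial^2+U$. In terms of $Y=\xi^t$, the reduced structure is (cf.\ \cite{Bil95,OS98})
$$
\bar H^D:\ Y\mapsto\tfrac12Y'''+UY'+Y'U+\tfrac12(U'Y+YU')+\tfrac12[U,\partial^{-1}[U,Y]]\,.
$$
We have $\bar h_3=\frac1{12}\tr(3U^2+U'')$, so $D_{\bar h_3}^*$ sends a function $f$ to $Y=\frac12fU+\frac1{12}f''\one$. This matrix commutes with $U$ for \emph{every} $f$, so the non-local term disappears from $\bar H^D\circ D_{\bar h_3}^*$, in agreement with Lemma \ref{lem:gauge}. Taking $f=1$ gives
$$
\frac{dU}{dt_3}=\frac14\big(U'''+3UU'+3U'U\big)\,.
$$
\end{example}

\begin{thebibliography}{DSKV15b}

\bibitem[Adl79]{Adl79} M. Adler, \emph{On a trace functional for formal pseudo-differential operators and the symplectic structure of the Korteweg-de Vries type equations}, Invent. Math. \textbf{50} (1979), 219--248.

\bibitem[BDSK09]{BDSK09} A. Barakat, A. De Sole, V.G. Kac, \emph{Poisson vertex algebras in the theory of Hamiltonian equations}, Jpn. J. Math. \textbf{4} (2009), 141--252.

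\bibitem[Bil95]{Bil95} A. Bilal, \emph{Non-local matrix generalizations of $W$-algebras}, Comm. Math. Phys. \textbf{170} (1995), 117--150; arXiv:hep-th/9403197.

\bibitem[CDSK14]{CDSK14} S. Carpentier, A. De Sole, V.G. Kac, \emph{Rational matrix pseudodifferential operators}, Selecta Math. \textbf{20} (2014); arXiv:1206.4165.

\bibitem[CDSK15]{CDSK15} S. Carpentier, A. De Sole, V.G. Kac, \emph{Singular degree of a rational matrix pseudodifferential operator}, Int. Math. Res. Not. (2015); arXiv:1308.2647.

\bibitem[DSK13]{DSK13} A. De Sole, V.G. Kac, \emph{Non-local Poisson structures and applications to the theory of integrable systems}, Jpn. J. Math. \textbf{8} (2013), 233--347; arXiv:1302.0148.

\bibitem[DSKV14a]{DSKV14a} A. De Sole, V.G. Kac, D. Valeri, \emph{Dirac reduction for Poisson vertex algebras}, Comm. Math. Phys. \textbf{331} (2014), 1155--1190; arXiv:1306.6589.

\bibitem[DSKV14b]{DSKV14b} A. De Sole, V.G. Kac, D. Valeri, \emph{Integrability of Dirac reduced bi-Hamiltonian equations}, arXiv:1401.6006.

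\bibitem[DSKV15a]{DSKV15a} A. De Sole, V.G. Kac, D. Valeri, \emph{Adler-Gelfand-Dickey approach to classical $\mc W$-algebras within the theory of Poisson vertex algebras}, Int. Math. Res. Not. (2015); arXiv:1401.2082.

\bibitem[DSKV15b]{DSKV15b} A. De Sole, V.G. Kac, D. Valeri, \emph{Double Poisson vertex algebras and non-commutative Hamiltonian equations}, Adv. Math. \textbf{281} (2015); arXiv:1410.3325.

\bibitem[DSKV22]{DSKV22} A. De Sole, V.G. Kac, D. Valeri, \emph{Adler-Oevel-Ragnisco type operators and Poisson vertex algebras}, arXiv:2208.00154.

\bibitem[DSKV23]{DSKV23} A. De Sole, V.G. Kac, D. Valeri, \emph{Poisson vertex algebras and Hamiltonian PDE}, arXiv:2306.09709.

\bibitem[Dic03]{Dic03} L.A. Dickey, \emph{Soliton equations and Hamiltonian systems}, 2nd ed., World Scientific, 2003.

\bibitem[GD76]{GD76} I.M. Gelfand, L.A. Dickey, \emph{Fractional powers of operators and Hamiltonian systems}, Funct. Anal. Appl. \textbf{10} (1976), 259--273.

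\bibitem[GD78]{GD78} I.M. Gelfand, L.A. Dickey, \emph{A family of Hamiltonian structures connected with integrable non-linear differential equations}, Inst. Appl. Math. Acad. Sci. USSR, preprint no. 136, 1978.

\bibitem[OR89]{OR89} W. Oevel, O. Ragnisco, \emph{$R$-matrices and higher Poisson brackets for integrable systems}, Physica A \textbf{161} (1989), 181--220.

\bibitem[Olv93]{Olv93} P.J. Olver, \emph{Applications of Lie groups to differential equations}, 2nd ed., Springer, 1993.

\bibitem[OS98]{OS98} P.J. Olver, V.V. Sokolov, \emph{Integrable evolution equations on associative algebras}, Comm. Math. Phys. \textbf{193} (1998), 245--268.

\bibitem[STS83]{STS83} M.A. Semenov-Tian-Shansky, \emph{What is a classical $r$-matrix?}, Funct. Anal. Appl. \textbf{17} (1983), 259--272.

\end{thebibliography}

\end{document}
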